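# Sampling maps of large genus in quasi-linear time by anticipated rejection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that draws an exactly uniform rooted map with $n$ edges and genus $g$ in expected time $O(n\log n)$, uniformly for $0\le g\le(\frac12-\varepsilon)n$. The algorithm first samples a distance profile by joining two runs of an explicit Markov chain, the level process. Most runs fail, but they fail early, and the profile is obtained in sublinear time. Exactness rests on a sharp inequality for nonnegative sequences.

## 1 Introduction

Glue polygons along their sides so as to form a closed, connected, oriented surface: the result is a *map*. How fast can one draw a uniform map when both its number of edges $n$ and its genus $g$ are prescribed? Drawing an unconstrained map and checking its genus is of no use in general, as that genus is typically $n/2-O(\log n)$.

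In the planar case, bijections with trees give linear algorithms (Schaeffer, 1999). Maps with a single face can be sampled in any genus, through a correspondence with decorated trees that costs $O(gn)$ (Chapuy, 2011; Chapuy, Féray and Fusy, 2013). General maps are encoded by *labelled* one-face maps (Chapuy, Marcus and Schaeffer, 2009). Their labels must be consistent around $2g$ independent cycles, which is manageable for bounded $g$ but defeats direct rejection when $g$ grows. Yet growing genus is the subject of much recent work (Budzinski and Louf, 2021; Budzinski, Chapuy and Louf, 2023; Lions, 2026). We know of no earlier exact sampler with a quasi-linear guarantee in this regime.

Our main result is such a sampler. It covers bounded genus, genus proportional to $n$, and everything in between.

The guiding idea comes from the analysis of *anticipated rejection* by Bacher and Sportiello (2016). If a process survives for $\ell$ steps with probability about $\ell^{-\alpha}$, with $\alpha\le1$, then restarting it until it survives costs only about $\ell$, with an extra logarithm at $\alpha=1$. We apply this principle to a process that builds the profile of distances to a marked vertex, one distance at a time. The profile has width about $w=(n/g)^{1/4}$, and our survival estimate corresponds to $\alpha=1$. Half a profile therefore costs about $w$, and we can afford to discard polynomially many before building any map.

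Several other ideas are borrowed. Sampling counts before structure is the method of Devroye (2012), and solving for one last variable is that of Arratia and DeSalvo (2016). Product formulas for the profiles of labelled trees are due to Bousquet-Mélou and Chapuy (2012). In genus zero, a Markovian description of the profile and its link with integrated Brownian motion appear in Chapuy and Marckert (2022). The new ingredients are a chain that accounts for the genus and a bound on its likelihood ratio that holds for every profile.

Section 2 states the theorem and reduces it to sampling profiles. Section 3 studies the level process. Section 4 bounds the number of maps from below, which controls the acceptance rate. Section 5 assembles the algorithm.

## 2 The profile of a map

Maps are rooted at a corner and may have loops and multiple edges. Let $M(n,g)$ be the number of maps with $n$ edges and genus $g$. We use the real-arithmetic model customary in random sampling: arithmetic, comparisons, integer parts, $\exp$, $\log$ and uniform variates have unit cost. Poisson, binomial and gamma variates then take bounded expected time (Devroye, 1986).

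**Theorem 1.** *For every $\varepsilon>0$, there is an algorithm that, given $n\ge2$ and $0\le g\le(\frac12-\varepsilon)n$, outputs an exactly uniform map with $n$ edges and genus $g$ in expected time $O(n\log n)$. The constant depends only on $\varepsilon$, and the bound includes all preprocessing.*

By Tutte's bijection, the same holds for bipartite quadrangulations with $n$ faces. The case $g/n\to\frac12$ is not covered, and we make no attempt to keep the constants small.

### 2.1 From decorated trees to maps

A *labelling* gives each vertex an integer *level*, so that adjacent levels differ by at most one. Labellings are taken up to translation, and we number the levels $1,\dots,L$. Let $U(N,g)$ count the labelled one-face maps with $N$ edges and genus $g$. We use two published bijections.

- Labelled one-face maps, together with a sign, are in bijection with rooted bipartite quadrangulations with $N$ faces, genus $g$ and a marked vertex (Chapuy, Marcus and Schaeffer, 2009). Levels become distances to that vertex, and the construction takes linear time. Thus $2U(N,g)=(N+2-2g)M(N,g)$, and it suffices to sample labelled one-face maps.
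- For $g\ge1$, there is a $2g$-to-one mapping onto one-face maps of genus $g$ from one-face maps of genus $g-j$ with $2j+1$ marked vertices, where $j\ge1$ varies (Chapuy, 2011). On the underlying graph, it merges the marked vertices. It consists of $j$ gluings of three half-edges. Each half-edge is either the first one of a marked vertex in the tour of the face, or is supplied by the previous gluing. Each gluing exchanges two segments of the tour.

A *decorated tree* of size $N$ and genus $g$ is a labelled rooted plane tree with $N$ edges, together with a level-preserving permutation of its vertices that has $N+1-2g$ cycles, all odd. The next statement is the fractional bijection of Chapuy, Féray and Fusy (2013), with the cost bound that we need.

**Proposition 2.** *There are $4^gU(N,g)$ decorated trees. A uniform one can be turned into a uniform labelled one-face map in expected time*
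$$O\Big(\Big(1+\frac{U(N+1,g)}{U(N,g)}\Big)N\log N\Big).$$

*Proof.* A *history* is a labelled tree with a sequence of Chapuy's merges, each within one level. Give it weight $\prod_j1/(2g_j)$, where $g_j$ is the genus after the $j$th merge. By induction, the histories leading to a given labelled map have total weight one.

Put $\varpi(m)=2^{1-m}(m-1)!$. Since $e^{2\operatorname{artanh}z}=(1+z)/(1-z)$, the sum of $\prod\varpi(|\text{block}|)$ over the partitions of an $m$-set into odd blocks is $m\varpi(m)$.

Start from the partition into cycles and draw a history backwards. At current genus $g'$, choose a block of size $m$ with probability $(m-1)/(2g')$. Split it nontrivially into odd parts with probability $\prod\varpi(|\text{part}|)/((m-1)\varpi(m))$. These probabilities telescope to the weight of the history divided by $\prod\varpi(|\text{cycle}|)$. The initial partition comes from $4^g\prod\varpi(|\text{cycle}|)$ permutations. This proves the count and the uniformity.

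A split takes expected time $O(m)$. Indeed, before the trivial partition is discarded, the part containing a given element has each odd size below $m$ with probability $2/m$. Keep the blocks and the tour of the face in balanced search trees. A final vertex $v$ results from at most $\deg v$ merges, each costing $O(\deg v\,\log N)$.

Finally, splitting a vertex at two of its corners, into two adjacent vertices of the same level, is reversed by contracting the new edge. Hence the mean of $\sum_v(\deg v)^2$ is at most $2(N+1)U(N+1,g)/U(N,g)$. ∎

### 2.2 Explicit form of the law of the profile

A *cycle type* $\gamma$ lists the numbers $\gamma_\ell$ of cycles of each odd length $\ell$. It has $m=\sum\ell\gamma_\ell$ elements, $k=\sum\gamma_\ell$ cycles and weight $\omega(\gamma)=\prod_\ell(\ell^{\gamma_\ell}\gamma_\ell!)^{-1}$.

A *profile* consists of nonempty cycle types $\gamma_1,\dots,\gamma_L$ and positive reals $y_1,\dots,y_L$. Its size is $N=\sum m_i-1$ and its genus is $\frac12\sum(m_i-k_i)$. Finite sequences are extended by zeros, and we write
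$$\sigma_i(y)=y_{i-1}+y_i+y_{i+1},\qquad S=\sum_iy_i.$$
Define a measure on profiles by
$$\mu(dy,\gamma)=\frac1{y_1y_L}\prod_{i=1}^L\omega(\gamma_i)\frac{y_i^{m_i}\sigma_i(y)^{m_i-1}}{(m_i-1)!}\,dy_i.\tag{1}$$
It is homogeneous of degree $2N$ in $y$.

**Proposition 3.** *Let $N\ge1$, and let $\psi\ge0$ be such that $I=\int_0^\infty\psi(s)s^{2N-1}ds/(2N-1)!$ is positive and finite. On profiles of size $N$ and genus $g$, the measure $\psi(S)\mu$ has mass $I\,4^gU(N,g)/(2N)$. From a profile with law proportional to it, one can draw a uniform decorated tree in time $O(N\log N)$.*

*Proof.* Name the vertices of level $i$ by $1,\dots,m_i$, and fix a permutation of type $\gamma_i$ on them. Consider the plane trees on these vertices that are rooted at level 1 and have $e_{ij}$ vertices of level $i$ with a parent of level $j$. Put $e'_{ij}=e_{ij}-\mathbf 1_{j=i-1}$, so that $e'_{ij}\ge0$ and $\sum_je'_{ij}=m_i-1$. The total degree $H_j$ of level $j$ satisfies
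$$H_j-1=m_j+\sum_ie'_{ij}-\mathbf 1_{j=1}-\mathbf 1_{j=L}.$$

To build such a tree, give each vertex an ordered list of slots, each asking for a child of a given level. At level $j$, the number of ways to do this is
$$\frac{(m_j-1+\sum_ie_{ij})!}{(m_j-1)!\prod_ie_{ij}!}.$$

Then, for $i=L,\dots,1$, fill the slots asking for level $i$, beginning with those carried by levels $i$ and $i+1$. Each of these lies in a component whose root has level $i$, and accepts any parentless vertex of level $i$ except that root. The slots carried by level $i-1$ then take the remaining vertices in any order. This gives $(m_i-1)!\,e_{i,i-1}$ choices, or $(m_1-1)!$ if $i=1$.

The number of options at each step does not depend on earlier choices. Uniform choices thus give a uniform tree, in time $O(N\log N)$ using union–find.

Move the root from its $H_1$ possible corners to a uniform one among all $2N$, and forget the names. Each decorated tree has $\prod1/\omega(\gamma_i)$ namings. So the number of decorated trees with data $(\gamma,e')$ is
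$$2N\prod_i\omega(\gamma_i)\,\frac{\prod_j(H_j-1)!}{\prod_{i,j}e'_{ij}!}.\tag{2}$$

Now expand (1) by the multinomial theorem. The term indexed by $e'$ is $\prod\omega(\gamma_i)\prod y_j^{H_j-1}dy_j/\prod e'_{ij}!$. By Dirichlet's integral, its mass against $\psi(S)$ is $I/(2N)$ times (2). It therefore suffices to draw each row $(e'_{ij})_{|j-i|\le1}$ multinomially, with probabilities proportional to the $y_j$. ∎

## 3 The level process

### 3.1 A sharp inequality

For a nonnegative sequence $x\in\ell^2(\mathbb Z)$, set
$$Q(x)=\sum_ix_i\sigma_i(x),\qquad J(x)=\sum_i\big(x_i-\log(1+x_i)\big).$$
We also need the following functions of $\kappa>0$:
$$c=\frac1{1+2\cosh\kappa},\qquad t=\frac c{(1+3c)^2},\qquad\rho=\frac{1-3c}{1+3c},\qquad B=(1+3c)\sinh\kappa,$$
$$\mathsf Q=4\sinh\kappa\,(\cosh\kappa-1),\qquad\mathsf J=2(\sinh\kappa-\kappa),\qquad A=B-2\kappa=\mathsf J-\tfrac c2\mathsf Q.$$
Direct computation gives
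$$12t=1-\rho^2,\quad\tfrac13\rho(\rho+2)=4t^2B^2,\quad\mathsf J'=\tfrac c2\mathsf Q',\quad A'=2c(1-3c)\sinh^2\kappa=-B\,\frac{t'}t.\tag{3}$$

**Theorem 4.** *If $Q(x)=\mathsf Q(\kappa)$, then $J(x)\ge\mathsf J(\kappa)$.*

The extremal sequences solve the recurrence
$$\frac{x_i}{1+x_i}=c\,\sigma_i(x).\tag{4}$$
Up to an affine change of variable, this is the integrable recurrence of Bouttier, Di Francesco and Guitter (2003), from whom the form of the solutions is taken.

*Proof.* Let $u(s)=1+e^{-\kappa s}$ and
$$X(s)=2\sinh\kappa\Big(\frac1{u(s+1)}-\frac1{u(s)}\Big)=\frac{u(s-1)u(s+2)}{u(s)u(s+1)}-1.$$
Substitution shows that $x_i=X(s+i)$ solves (4) for every real $s$. Telescoping gives $\sum x_i=2\sinh\kappa$ and $\sum\log(1+x_i)=2\kappa$, so $J(x)=\mathsf J$. Multiplying (4) by $1+x_i$ and summing gives $Q(x)=\mathsf Q$.

Let $\iota$ be the infimum of $J$ on $\{Q=\mathsf Q\}$. By (3) and $c<1/3$, we have $\iota\le\mathsf J<\mathsf Q/6$. Since $(r-\log(1+r))/r^2$ is strictly decreasing, rescaling shows that
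$$J(x)>\iota\,Q(x)/\mathsf Q\qquad\text{if }0<Q(x)<\mathsf Q.\tag{5}$$

Along a minimizing sequence, the largest entry stays away from zero, since otherwise $J\ge(\frac16-o(1))\mathsf Q$. After translation, a subsequence converges pointwise to some $x\ne0$ with $Q(x)\le\mathsf Q$. Split each term of the subsequence into its restriction to $[-K,K]$ and the rest, and apply (5) to the rest. Passing to the limit and then letting $K\to\infty$ yields
$$\iota\ge J(x)+\iota\,(\mathsf Q-Q(x))/\mathsf Q.$$
By (5), this forces $Q(x)=\mathsf Q$, and $x$ is a minimizer.

The Lagrange conditions provide $\tilde c>0$ such that $x_i/(1+x_i)\ge\tilde c\,\sigma_i(x)$, with equality when $x_i>0$. A zero entry would force its neighbours to vanish, so all entries are positive. With $\beta=1/\tilde c-1$, we get
$$x_{i-1}+x_{i+1}=\frac{\beta x_i-x_i^2}{1+x_i}.$$

Let $E(a,a')=a^2+a'^2+aa'(a+a'-\beta)$. The right-hand side above is the sum of the roots of the quadratic $E(x_i,\cdot)$. Hence $E(x_i,x_{i+1})=E(x_{i-1},x_i)$, and this constant is zero because $x_i\to0$. In terms of $r=x_1/x_0$, this reads
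$$x_0(1+r)=\beta-r-1/r.$$
So $\beta=2\cosh\tilde\kappa$ for some $\tilde\kappa>|\log r|$, and $r$ determines $(x_0,x_1)$.

For the parameter $\tilde\kappa$, the ratio $X(s+1)/X(s)$ takes every value in $(e^{-\tilde\kappa},e^{\tilde\kappa})$. Thus $x$ is one of the explicit solutions. As $\mathsf Q$ is increasing, $\tilde\kappa=\kappa$ and $\iota=\mathsf J(\kappa)$. ∎

### 3.2 Definition and density of the process

Fix $\varepsilon$, and a small absolute constant $\delta>0$ to be chosen in Section 5. Until Section 5.3, we assume that $g\ge g_0$ and $n\ge n_0$, where $g_0$ and $n_0$ are large constants. The constants in $O$, $\lesssim$ and $\asymp$ may depend on $\varepsilon$ and $\delta$. We write $a\lessapprox a'$ for $a\lesssim n^{O(\delta)}a'$, with an absolute constant in the exponent.

The ratio $A/B$ is of order $\kappa^4$ near zero and tends to 1 at infinity. By bisection, choose $\kappa$ and $\nu_0$ such that
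$$\nu_0A=2g,\qquad|\nu_0B-n|\le1.$$
Then $\kappa$ is bounded, and $c$, $t$ and $1-\rho$ are of order one. With $w=(n/g)^{1/4}$,
$$\kappa\asymp w^{-1},\qquad\nu_0\asymp nw=gw^5,\qquad\rho\asymp1/c-3\asymp w^{-2}.$$

Put $\kappa_\pm=\kappa(1\pm g^{-1/2})$ and $Q_\pm=\mathsf Q(\kappa_\pm)$. Thus $Q_\pm\asymp w^{-3}$ and $\log(Q_+/Q_-)\asymp g^{-1/2}$. Keeping $c=c(\kappa)$ fixed, define
$$F(x)=J(x)-\tfrac c2Q(x),\qquad A_*=\min_\pm\big(\mathsf J(\kappa_\pm)-\tfrac c2Q_\pm\big).$$
The derivative of $\mathsf J(\cdot)-\frac c2\mathsf Q(\cdot)$ is $\frac12(c(\cdot)-c)\mathsf Q'(\cdot)$. It changes from positive to negative at $\kappa$, and it is $O(\kappa^4g^{-1/2})$ on $[\kappa_-,\kappa_+]$. Theorem 4 therefore gives
$$F(x)\ge A_*\ \text{ if }Q_-\le Q(x)\le Q_+,\qquad\nu_0A_*=2g-O(1).\tag{6}$$

The *level process* has one more parameter $\nu=\theta\nu_0$. It produces a sequence $x_0=0,x_1,x_2,\dots$, and we always write $y_i=\nu x_i$. A step from level $i$ is as follows.

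1. With $z_i=x_i/(x_i+2)$, draw independent Poisson variables $\gamma_{i,\ell}$ with means $2\nu z_i^\ell/\ell$, for odd $\ell$.
2. Draw $\sigma_i$ from the gamma law of shape $m_i$ and rate $\frac{\nu c}2(x_i+2)$, with $\sigma_i=0$ if $m_i=0$.
3. Set $x_{i+1}=\sigma_i-x_i-x_{i-1}$.

The Poisson means add up to $\nu\log(1+x_i)$. So, for $m\ge1$, the density of $(\gamma,\sigma)$ given $x$ is
$$p_x(\gamma,\sigma)=\omega(\gamma)(2\nu)^k\Big(\frac{\nu c}2\Big)^m\frac{x^m\sigma^{m-1}}{(m-1)!}(1+x)^{-\nu}e^{-\nu c(x+2)\sigma/2}.$$

The first level is special. We draw $x_1$ exponentially with rate $\nu c$. After drawing $\gamma_1$, we add one cycle, of odd length $\ell$ with probability proportional to $z_1^\ell/\ell$. We then continue only with probability $\log(1+x_1)/(k_1x_1)$. The net effect is to divide the probability of each nonempty $\gamma_1$ by $\nu x_1$.

Apart from this rejection, a run *dies* at the first index $i$ that violates one of the conditions
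$$x_i>0,\qquad i\le2n+1,\qquad\sum_{j\le i}x_j^2\le Q_+,\qquad\sum_{j\le i}y_j\le8n.$$
The earlier indices are its *levels*. At a level, $z_i$ is bounded away from 1. A step thus takes expected time $O(\log n)$: draw the number of cycles and distribute it among the lengths by successive binomials.

The link with maps is the following identity. For a profile of size $N$ and genus $g$, let
$$f_\nu(x,\gamma)=\frac{e^{-\nu cx_1}}{x_1}\,\frac{e^{-\nu cx_L}}{x_L}\prod_{i=1}^Lp_{x_i}(\gamma_i,\sigma_i(x)).$$
Using $\sum_{i=1}^L\sigma_i(x)=3\sum x_i-x_1-x_L$ and the homogeneity of $\mu$, we find
$$f_\nu(x,\gamma)\,dx=4^{-g}\nu^{2-2g}c^{N+1}\,e^{\nu F(x)}\,e^{-(1+3c)S}\mu(dy,\gamma).\tag{7}$$
The unwanted factor is $e^{\nu F}$, and (6) will let us remove it by rejection.

### 3.3 Survival of the process

Call $\theta$ *typical* if $n^{-\delta}\le\theta\le n^\delta$. Call a level *high* if $x_i\ge h$, where
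$$h=\nu Q_-/(24n)\asymp\theta w^{-2}.$$

**Theorem 5.** *Let $\theta$ be typical. Let $L$ be the number of levels of a run and let $S=y_1+\dots+y_L$. Then:*

- *(a) $\mathbb P(S\ge T)\lessapprox T^{-1/4}$ for $1\le T\le w^4$;*
- *(b) $\mathbb E(L)\lessapprox1$;*
- *(c) the probability of reaching a high level, and the mean of $\min\big(1,(1+\sum m_i)/n\big)$, are both $\lessapprox1/w$.*

The exponent $1/4$ is the persistence exponent of integrated Brownian motion. Part (b) is the effect that anticipated rejection exploits: useful runs are long, but the average run costs almost nothing.

*Proof.* Here, "with high probability" means outside an event of probability $O(n^{-3})$. Put $v_i=y_i-y_{i-1}$ and $\tau_i=y_1+\dots+y_{i-1}$. Define $\xi_i$ by
$$v_{i+1}=v_i+d_iy_i+\xi_i,\qquad d_i=\frac1{c(1+x_i)}-3.$$
We have $d_i\le1/c-3\lesssim w^{-2}$ and $|d_i|\lesssim w^{-2}+x_i$.

For $i\ge2$, given the past, $\xi_i$ is a centred compound Poisson variable with rate at most $y_i$, whose jumps have uniformly exponential tails. Its variance is $2c^{-2}y_i(1+O(x_i))$ and is of order $y_i$. Its absolute moment of order $q\ge2$ is $O_q(y_i+y_i^{q/2})$.

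Apply the Burkholder–Rosenthal inequality, with $q$ large, from each index $i$ and up to each dyadic value of $\tau_j-\tau_i$. A union bound shows that, with high probability, $y_1+|y_2|\lessapprox1$ and
$$|\xi_i+\dots+\xi_{j-1}|\lessapprox(1+\tau_j-\tau_i)^{1/2}\qquad\text{for all }i<j\le L+1.\tag{8}$$

We also use the Skorokhod embedding for martingales (Hall and Heyde, 1980, Theorem A.1). It gives $\xi_2+\dots+\xi_{j-1}=W(\vartheta_j)$, where $W$ is a Brownian motion of variance $2/c^2$. The increment $\vartheta_{j+1}-\vartheta_j$ has conditional mean $c^2\operatorname{Var}(\xi_j)/2$ and $q$th moment $O_q(y_j+y_j^q)$.

**Proof of (a).** Let $\tilde v$ interpolate linearly the points $(\tau_i,v_i)$. Since $y_{i+1}y_i-y_iy_{i-1}=y_i(v_i+v_{i+1})$, we have
$$y_iy_{i-1}=2\int_0^{\tau_i}\tilde v(s)\,ds.\tag{9}$$
As long as $\tau_i\le w^4$, (8) gives $v_i\lessapprox(1+\tau_i)^{1/2}$. With (9) and $y_i^2=y_iy_{i-1}+y_iv_i$, this yields
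$$y_i\lessapprox(1+\tau_i)^{3/4}.\tag{10}$$
In this range, $x_i\lessapprox w^{-2}$ and $\sum_{j<i}y_j^2\lessapprox(1+\tau_i)^{7/4}$. The argument for (8), applied to the embedding times, then gives $|\vartheta_i-\tau_i|\lessapprox(1+\tau_i)^{7/8}$ with high probability. By the modulus of continuity of $W$,
$$\tilde v(s)\le W(s)+O(s/w^2)+n^{O(\delta)}(1+s)^{7/16}.$$

Suppose that $S\ge T$. By (10), some level has $T/2\le\tau_i\le T$, unless $T\lessapprox1$, in which case (a) is trivial. The integral (9) is nonnegative at every level. Between consecutive times $\tau_j$, the integral of $W$ varies by $\lessapprox(1+\tau_j)^{5/4}$. Hence, for some $\Omega=n^{O(\delta)}\ge1$,
$$\int_0^sW\ge-O(s^2/\sqrt T)-\Omega(1+s)^{23/16}\qquad\text{for all }s\le T/2.$$

Brownian scaling reduces this to $\Omega=1$, with $T$ divided by $\Omega^{16}$. The event then implies that $\int_0^s(W+\eta)\ge-K$ for all $s\le T/2$, where $K$ is a large constant and
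$$\eta(s)=K\big(s/\sqrt T+(1+s)^{7/16}-1\big).$$
Without $\eta$, this has probability $O(T^{-1/4})$ (Goldman, 1971; Sinai, 1992). We remove $\eta$ as in Aurzada and Dereich (2013). Since $\int_0^T\eta'^2=O(1)$, the Cameron–Martin formula and Hölder's inequality give the bound $O(T^{-(1-\delta)/4})$. This proves (a).

**Small levels.** We claim that, for $1\le Y\le w^3$, the number of levels with $y_i\le Y$ is $O(Y^{1/3}\log n)$, outside an event of probability $n^{-4}$.

Call a level $i\ge2$ *slow* if $v_i\le y_i^{2/3}$. We first show that, from a slow level with $y_i=y\le w^3$, the run dies within $O(1+y^{1/3})$ steps with probability bounded below. For bounded $y$, the event $m_i=0$ suffices.

For large $y$, follow the run for $y^{1/3}/2$ steps, stopping if it dies or exceeds $2y$. With probability $1-o(1)$, the embedding times stay within $o(y^{4/3})$ of their compensators, which are $O(y^{4/3})$. For any fixed $K$, with probability bounded below, the increment of $W$ stays within $y^{2/3}/4$ of the line of slope $-Ky^{-2/3}$ during that time. Since $w^{-2}\le y^{-2/3}$, a large $K$ then gives
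$$v_l-v_j\le y^{2/3}-1000\,y^{-2/3}(\tau_l-\tau_j)\qquad(i\le j\le l)$$
throughout the window. In particular $v_l\le2y^{2/3}$, so the run cannot exceed $2y$.

Within $y^{1/3}/20$ steps, $v$ falls to $-10y^{2/3}$. Otherwise the run would stay above $y/2$, the clock $\tau$ would advance by at least $y^{4/3}/50$, and the last inequality would be violated. From then on $v\le-9y^{2/3}$, and the run dies before the window ends.

It follows that the slow levels with $y_i\le Y$ are covered by windows of length $O(Y^{1/3})$, whose number has a geometric tail. At a level $i\ge2$ that is not slow, $y_i^{1/3}-y_{i-1}^{1/3}>1/3$. So every level with $y_i\le Y$ comes at most $3Y^{1/3}$ steps after one of these slow levels or after level 1. The claim follows.

**Total length.** We now show that $L\lessapprox w$ with high probability. Choose $x_*\asymp w^{-2}$ so that $d_i\ge\frac12(1/c-3)$ whenever $x_i\le x_*$. At most $4Q_+/x_*^2\lesssim w$ levels have $x_i>x_*/2$. Moreover, (8) gives
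$$|v_i|\lessapprox n/w^2+\nu Q_++\sqrt n\lessapprox\nu x_*/w.$$
A descent from $x_*$ to $x_*/2$ thus uses $\gtrapprox w$ of these levels. So only $\lessapprox1$ of the maximal intervals on which $x_i\le x_*$ contain a level with $x_i\le x_*/2$.

On such an interval, (8) implies
$$v_j-v_i\ge c_1w^{-2}(\tau_j-\tau_i)-V\qquad(i\le j),$$
where $c_1>0$ is a constant and $1\le V\lessapprox w^2$. Cut the interval at the first index with $v\ge-2V$ and at the first with $v\ge2V$.

- In the last part, which starts at some index $i$, we have $v_j\ge V+c_1w^{-2}(y_i+\dots+y_{j-1})$. So $y$ increases and doubles every $O(w)$ steps, and this part has length $O(w\log n)$.
- The first part obeys the same bound, by reading it backwards.
- In the middle part, the clock advances by $O(Vw^2)$, so $\lessapprox w$ levels have $y_i>w^3$.

The remaining levels are counted by the claim with $Y=w^3$.

**Proof of (b) and (c).** If $S\le T\le w^4$, the claim with $Y=T^{3/4}$ gives $L\lesssim T^{1/4}\log n$. Taking dyadic $T$, we obtain $L\lessapprox\min(1+S,w^4)^{1/4}$ with high probability. Also $L\le2n+1$ always. Now (b) follows from (a).

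A high level has $y_i\ge\nu h\gtrapprox w^3$. By (10), it requires $1+S\gtrapprox w^4$, which has probability $\lessapprox1/w$. Finally, $m_i$ has conditional mean $O(y_i+\mathbf 1_{i=1})$. The second quantity in (c) is therefore at most
$$\mathbb P(S>w^4)+O\big(1+\mathbb E\min(S,w^4)\big)/n\lessapprox1/w.\qquad∎$$

## 4 The number of maps

The acceptance rate of our algorithm will be an explicit multiple of $M(n,g)$, so we need a lower bound on this number.

**Proposition 6.** *With the parameters of Section 3.2,*
$$M(n,g)\gtrsim(\nu_0/e)^{2g}\,t^{-n}\,n^{-5/2}g^{-7/20}.$$

The power of $g$ is not optimized. We read a recurrence as an expectation over a random walk, in the spirit of Elvey Price, Fang, Louf and Wallner (2025).

*Proof.* Put $q_{N,j}=(2N+1)M(N,j)$, with $M(0,0)=1$. The recurrence of Carrell and Chapuy (2015) reads
$$\frac{2N+2}{2N+1}q_{N,j}=8q_{N-1,j}+(2N-1)(2N-2)q_{N-2,j-1}+6\sum_{\substack{N_1+N_2=N-2\\j_1+j_2=j}}q_{N_1,j_1}q_{N_2,j_2}.$$
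For $j\ge1$, keep in the sum only the terms with $j_1=0$ or $j_2=0$:
$$\frac{2N+2}{2N+1}q_{N,j}\ge\sum_d\Theta_dq_{N-d,j}+4(N-2)^2q_{N-2,j-1},\tag{11}$$
where $\Theta(t)=\sum\Theta_dt^d=8t+12t^2\sum_Nq_{N,0}t^N$. Tutte's planar series is $\sum_NM(N,0)t^N=(18t-1+\rho^3)/(54t^2)$. With (3), it gives
$$1-\Theta(t)=\tfrac13\rho(\rho+2)=4t^2B^2.$$

For real $0<j\le g$, define $\kappa_j$ by $\nu_0A(\kappa_j)=2j$. Put $t_j=t(\kappa_j)$ and $\bar n_j=\nu_0B(\kappa_j)$. In the rest of this proof, primes denote derivatives in $j$. By (3), we have $(\log t_j)'=-2/\bar n_j$.

For integer $j$, draw independently a finite sequence $(a_1,\dots,a_{\Xi_j})$ with probability $(1-\Theta(t_j))\prod_i\Theta_{a_i}t_j^{a_i}$, and let $\Delta_j=2+\sum a_i$. The partition function of $\Delta_j$ is
$$\frac{t_j^2}{1-\Theta(t_j)}=\frac{\nu_0^2}{4\bar n_j^2}.$$
Differentiating its logarithm with respect to $\log t_j$ gives
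$$\mathbb E\Delta_j=\bar n_j',\qquad\operatorname{Var}\Delta_j=-\tfrac12\bar n_j\bar n_j''.$$
In particular, $\bar n$ is increasing and concave.

Set $n_g=n$ and $n_{j-1}=n_j-\Delta_j$, and let $j_0\le g_0$ be a large constant. Iterating (11) down to genus $j_0$ yields
$$q_{n,g}\ge\mathbb E\Big[q_{n_{j_0},j_0}\prod_{j=j_0+1}^g\nu_0^2\Big(\frac{n_{j-1}}{\bar n_j}\Big)^2t_j^{-\Delta_j}e^{-(1+\Xi_j)/n_{j-1}};\ n_{j_0}>0\Big].\tag{12}$$
Write $u_j=n_j/\bar n_j$. Summation by parts and the bound $\log(t_j/t_{j+1})\le2/\bar n_j$ give
$$\prod_{j=j_0+1}^g\Big(\frac{n_{j-1}}{\bar n_j}\Big)^2t_j^{-\Delta_j}\ge t^{-n}\,t_{j_0}^{n_{j_0}}\Big(\frac{\bar n_{j_0}}{\bar n_g}\Big)^2\prod_{j=j_0}^{g-1}u_j^2e^{-2u_j}.\tag{13}$$

We next control the $u_j$. The functions $A$ and $B$ are odd and analytic, with $A\sim2\kappa^5/45$ and $B\sim2\kappa$. Hence $\kappa_j\asymp(j/\nu_0)^{1/5}$, and $\bar n_j$ is $\nu_0^{4/5}j^{1/5}$ times a smooth positive function of $(j/\nu_0)^{2/5}$. It follows that
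$$\operatorname{Var}\Delta_j=\frac{2\bar n_j^2}{25j^2}\big(1+O(\kappa_j^2)\big),\qquad\operatorname{Var}u_j\le\frac2{15j}\big(1+O(\kappa_j^2)\big).$$
By concavity, $|\mathbb En_j-\bar n_j|\le1+\bar n_j'\le2\bar n_j/j$. Also, $\sum_{j\le g}\kappa_j^2/j=O(1)$ and $\mathbb E(1+\Xi_j)/\bar n_j\asymp\kappa_j^2/j$. Consider three events.

- All $|u_j-1|$, for $j\ge j_0$, are at most $1/10$. By Kolmogorov's inequality on dyadic blocks, this fails with probability $O(1/j_0)$, which we make at most $1/10$.
- We have $\sum(u_j-1)^2\le\frac15\log g+O(1)$. The mean is at most $\frac2{15}\log g+O(1)$, so this holds with probability at least $1/3$.
- We have $\sum(1+\Xi_j)/\bar n_j=O(1)$. With a suitable constant, this fails with probability at most $1/10$.

All three hold with probability bounded below. For $|u-1|\le1/10$, we have $u^2e^{-2u}\ge e^{-2-\frac54(u-1)^2}$. The last product in (13) is then $\gtrsim e^{-2g}g^{-1/4}$.

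In fixed genus, $M(N,j_0)\asymp N^{5(j_0-1)/2}12^N$ (Bender and Canfield, 1986). On our events, $n_{j_0}\asymp\nu_0^{4/5}$ and $(12t_{j_0})^{n_{j_0}}\asymp1$. Therefore $q_{n_{j_0},j_0}t_{j_0}^{n_{j_0}}\asymp\nu_0^{2j_0-6/5}$. Substituting in (12),
$$q_{n,g}\gtrsim(\nu_0/e)^{2g}\,t^{-n}\,\nu_0^{2/5}n^{-2}g^{-1/4}.$$
The result follows, since $\nu_0^{2/5}\asymp n^{1/2}g^{-1/10}$. ∎

## 5 Application to random sampling

We want to restart each of two runs until it succeeds. Their common parameter $\nu$ will be random, and restarting would bias it by the unknown success probabilities. The following variant of anticipated rejection avoids this bias.

**Lemma 7.** *Suppose that a procedure succeeds with probability $q$ and has expected cost $E\ge1$. If $\Lambda>1$ and $\Lambda q\le1/2$, there is a procedure of expected cost $O(\Lambda E)$ that returns each successful outcome with $\Lambda$ times its original probability.*

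*Proof.* Under these hypotheses, the Bernoulli factory of Huber (2016) produces a coin of bias $\Lambda q$ from an expected number $O(\Lambda)$ of coins of bias $q$, without knowing $q$. Use calls to the procedure as the input coins. If the output is heads, restart the procedure until it succeeds. By Wald's identity, the expected cost is $O(\Lambda E)+\Lambda q\cdot E/q$. ∎

We call this *amplification* by $\Lambda$. Amplification by 1 leaves the procedure unchanged.

### 5.1 Sampling the profile

For a given $\nu$, a profile is *admissible* if it has genus $g$ and
$$N\le2n,\qquad S\le8n,\qquad Q_-\le Q(x)\le Q_+.$$
An admissible profile, read from either end, satisfies the survival conditions of Section 3.2. It has a high level, because $Q(x)\le3\max x_i\sum x_i$.

Let $\Lambda_0=\max(1,wn^{-1/100})$. Put $\Lambda=\Lambda_0$ if $\theta$ is typical and $\Lambda=1$ otherwise. Also put
$$p=\lceil6+1/\delta\rceil,\qquad s=2g-2-p,\qquad b=\nu_0A_*-1,\qquad R_0=nw^{9/2}g^{-1/2}.$$

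A *trial* consists of the following steps. It fails as soon as one of them fails.

1. Draw $\theta$ from the gamma law of shape $s$ and rate $b$, and set $\nu=\theta\nu_0$.
2. Amplify by $\Lambda$ the following procedure. Run the level process up to its first high level $a$, and return $x_1,\dots,x_a$ and $\gamma_1,\dots,\gamma_{a-1}$. It fails if the run dies first.
3. Amplify by $\Lambda$ the following procedure. Draw $Z$ uniformly in $\{0,\dots,2n\}$. Run a new level process until $\sum m_i\ge Z$, and return its levels with their cycle types (none if $Z=0$). It fails if the run dies first.
4. Place the levels from step 3 in reverse order at positions $a+1,\dots,L$. Draw the $\gamma_{a,\ell}$ for $\ell\ne3$ from their Poisson laws, and choose $\gamma_{a,3}$ so that the genus is $g$. Fail unless the result is an admissible profile.
5. Accept with probability
$$\frac R{KR_0}\Big(\frac{\Lambda_0}\Lambda\Big)^2\theta^pe^{-\theta}\,e^{-\nu(F(x)-A_*)}.\tag{14}$$

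Here $K$ is a large constant, and $R$ is defined as follows. Let $\pi(j;\lambda)=e^{-\lambda}\lambda^j/j!$ and $r_i=\frac{\nu c}2(x_i+2)\sigma_i(x)$, and set $m_{L+1}=0$. Then
$$R=\frac{c^{\mathbf 1_{a=L}}}{c^2(\nu x_1)^{\mathbf 1_{a=1}}}\;\pi\Big(\gamma_{a,3};\frac{2\nu z_a^3}3\Big)\,\frac{r_a\pi(m_a-1;r_a)}{\sigma_a(x)}\,\frac{(2n+1)\pi(m_{a+1};r_{a+1})}{\sigma_{a+1}(x)}.$$

Write $u(N)=t^NU(N,g)/N$. Let $\chi_N$ be the probability that a gamma variable of shape $2N$ and rate $1+3c$ is at most $8n$. For $N\le2n$, we have $\chi_N\ge1/2$. These numbers are Poisson tails and can be tabulated in time $O(n)$, as can the factorials.

**Proposition 8.** *For small enough $\delta$, a trial is well defined and has expected cost $\lessapprox\Lambda_0$. For $N\le2n$, it succeeds with size $N$ with probability $\Pi\chi_Nu(N)$, where $\Pi$ does not depend on $N$ and*
$$\Pi\,u(n)\gtrsim\Lambda_0^2\,n^{-3/2}w^{-5/2}g^{3/20}.\tag{15}$$
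*Given $N$, Propositions 3 and 2 turn its output into a uniform labelled one-face map.*

*Proof.* For small $\delta$ and large $n$, Theorem 5(c) shows that Lemma 7 applies in steps 2 and 3. By Theorem 5(b), the expected cost for typical $\theta$ is $\lessapprox\Lambda_0$. By (6), $b=s+O(1)$. So, for large $g_0$, an atypical $\theta$ has probability at most $n^{-2}$, and the expected cost in that case is $O(n\log n)$.

We check that (14) is at most one. We have $\pi(j;\lambda)\lesssim\lambda^{-1/2}$, and both $\sigma_a$ and $\sigma_{a+1}$ are at least $x_a\ge h$. Hence
$$R\lesssim\Big(1+\frac1{\nu h}\Big)\frac1{\sqrt{\nu h^3}}\sqrt{\frac\nu h}\;\frac n{h\sqrt{\nu h}}\lesssim R_0(\theta^{-4}+\theta^{-6}).$$
Moreover $(\Lambda_0/\Lambda)^2\le\theta^{1/\delta}+\theta^{-1/\delta}$. The factor $\theta^pe^{-\theta}$ absorbs these powers, and (6) bounds the last factor of (14) by one. A constant $K$ therefore suffices.

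Given $\nu$, an admissible profile determines $a$ and hence both runs. The threshold $Z$ stops the second run at the right place with probability $m_{a+1}/(2n+1)$, or $1/(2n+1)$ if $a=L$. Compared with $f_\nu$, the proposal lacks the gamma densities at levels $a$ and $a+1$ and the Poisson weight of $\gamma_{a,3}$. Accounting also for the initial factors at both ends, its density is exactly $\Lambda^2f_\nu/R$.

Multiplying by the density of $\theta$ and by (14), the accepted measure is
$$\frac{b^s\Lambda_0^2}{\Gamma(s)KR_0}\,\theta^{2g-3}e^{-\nu F(x)}f_\nu(x,\gamma)\,dx\,d\theta$$
on admissible profiles. Substitute (7). For fixed $y$, what remains of $\theta$ is the measure $d\theta/\theta$, restricted to $Q_-\le Q(y)/\nu^2\le Q_+$. Its mass is $\frac12\log(Q_+/Q_-)$, whatever $y$ is.

We may thus apply Proposition 3 with $\psi(S)=e^{-(1+3c)S}\mathbf 1_{S\le8n}$, for which $I=(1+3c)^{-2N}\chi_N$. This gives the uniformity and the stated probability, with
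$$\Pi=\frac{c\,b^s\Lambda_0^2\,\nu_0^{2-2g}}{4\Gamma(s)KR_0}\log\frac{Q_+}{Q_-}\asymp\frac{\Lambda_0^2\nu_0^2}{R_0}\Big(\frac e{\nu_0}\Big)^{2g}$$
by Stirling's formula. Since $U(n,g)/n\ge\varepsilon M(n,g)$, Proposition 6 gives (15). ∎

### 5.2 Reaching the exact size

The *core* of a labelled one-face map is obtained by repeatedly deleting leaves. We root it at a uniform corner. If the core has $C$ edges, the map is recovered by planting a forest of $2C$ trees with $N-C$ edges, choosing the level increments along these edges, and choosing a root. There are $\frac CN\binom{2N}{N-C}$ such forests. A given rooted core therefore has probability $\phi_C(N)/u(N)$ in a uniform map of size $N$, where
$$\phi_C(N)=\frac{t^N}N\,3^{N-C}\binom{2N}{N-C}.$$

Put $D_0=\lfloor n/\sqrt g\rfloor$ and $D=\lfloor D_0/\log^2n\rfloor$. The algorithm repeats the following *round* until it succeeds.

1. Perform a trial. Fail unless it succeeds with $|N-n|\le D$.
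2. Build the labelled one-face map and extract its core.
3. With $K'$ a large constant, accept the core with probability
$$\frac{D\,\phi_C(n)}{K'\sum_{|N-n|\le D}\chi_N\phi_C(N)}.\tag{16}$$
4. Plant a uniform forest with $n-C$ edges and uniform increments, and choose a uniform root. Draw a uniform sign and apply the bijections of Marcus–Schaeffer and Tutte.

Step 4 takes linear time, the forest being drawn by the cycle lemma.

*Proof of Theorem 1 for $g\ge g_0$ and $n\ge n_0$.* For $N>C$,
$$\frac{\phi_C(N)}{\phi_C(N-1)}=\Big(1-\frac1N\Big)\Big(1-\frac1{2N}\Big)\frac{1-\rho^2}{1-C^2/N^2}.$$
Let $\zeta=C^2/n^2-\rho^2$. Since $\rho^2\asymp g/n$, for $|N-n|\le D_0$ we have
$$C^2/N^2-\rho^2=\zeta n^2/N^2+O(1/D_0).$$
So, for some constant $c_2>0$, the logarithm of the ratio is:

- at least $c_2\zeta-O(1/D_0)$ if $\zeta\ge0$;
- at most $-c_2|\zeta|+O(1/D_0)$ if $\zeta\le0$;
- $O(1/D)$ if $|\zeta|\le1/D$.

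In the last two cases, $C<n-D_0$ when $g_0$ is large.

The first two bounds show that $\phi_C(N)\gtrsim\phi_C(n)$ on one half of the window $|N-n|\le D$. So (16) is at most one for a suitable $K'$, and every core with $C\le n$ can occur. By Proposition 8, a round accepts a given core with probability $\Pi D\phi_C(n)/K'$. The output is therefore exactly uniform, and a round succeeds with probability $\Pi Du(n)/K'$.

By Wald's identity and (15), the total expected cost of the trials is
$$\lessapprox\frac{n^{1/2}w^{5/2}g^{7/20}}{\Lambda_0}\le n^{1/2+1/100}w^{3/2}g^{3/8}=n^{7/8+1/100}.$$
We fix $\delta$ small enough that this cost is $O(n^{9/10})$.

It remains to bound the cost of building maps. For $|N-n|\le D+1$, the three bounds above give, with a constant $c_3>0$,
$$\phi_C(N)\lesssim\phi_C(n)+e^{-c_3\log^2n}\big(\phi_C(n-D_0)+\phi_C(n+D_0)\big).$$
Sum this over all cores. Since $\Pi\chi_Nu(N)$ is a probability, $u(n\pm D_0)\le2/\Pi$, which is at most $n^{O(1)}u(n)$ by (15). Hence $u(N)\lesssim u(n)$ for $|N-n|\le D+1$.

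By Propositions 2 and 3, the expected cost of steps 2–4 in one round is thus
$$\lesssim n\log n\;\Pi\sum_{|N-n|\le D}\big(u(N)+u(N+1)\big)\lesssim n\log n\;\Pi Du(n).$$
Dividing by the success probability of a round gives $O(n\log n)$. ∎

### 5.3 Bounded genus

The finitely many cases $n<n_0$ are handled by listing all maps. For $g=0$, we draw a uniform plane tree with uniform increments. For $1\le g<g_0$, we sample the core directly, using the scheme decomposition of Chapuy, Marcus and Schaeffer (2009).

**Proposition 9.** *For fixed $g\ge1$, a uniform map can be drawn in expected time $O(n)$.*

*Proof.* A core is a subdivision of a *scheme*, that is, a one-face map with all degrees at least three. There are finitely many schemes of genus $g$. Each edge $e$ of the scheme carries a word of length $\ell_e\ge1$ over $\{-1,0,1\}$, and the signed sums of these words must vanish around cycles.

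Reroot the core at a uniform corner of its scheme. If the scheme has $E$ edges and $C=\sum\ell_e$, the required weight is proportional to $\frac CE3^{-C}\binom{2n}{n-C}$.

Fix a spanning tree $\mathcal T$ in each rooted scheme. Draw the scheme and lengths $\ell_e\le n$ with probability proportional to
$$e^{-C/\sqrt n}\prod_{e\notin\mathcal T}\ell_e^{-1/2}.$$
This takes time $O(n)$, since the law has product form for each scheme. Draw uniform words on $\mathcal T$. They determine the sum required on each other edge $e$. Let $P_e$ be the probability that a uniform word of length $\ell_e$ has this sum; it is a trinomial sum, computable in time $O(\ell_e)$. Accept with probability proportional to
$$\frac C{E\sqrt n}\,e^{C/\sqrt n}\,\frac{\binom{2n}{n-C}}{\binom{2n}n}\prod_{e\notin\mathcal T}\sqrt{\ell_e}\,P_e.$$

This quantity is bounded, because the binomial ratio is at most $e^{-C^2/(2n)}$ and $P_e=O(\ell_e^{-1/2})$. By the local limit theorem, it is bounded below when all lengths lie in $[\sqrt n,2\sqrt n]$ and all required sums are at most $n^{1/4}$ in absolute value. That event has probability bounded below, so the expected number of attempts is bounded.

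After acceptance, draw each remaining word by plain rejection, at expected cost $O(\ell_e/P_e)$. The factor $P_e$ cancels against the acceptance probability, leaving $O(\mathbb E\,\ell_e^{3/2})=O(n^{3/4})$. We finish with step 4 of Section 5.2. ∎

This completes the proof of Theorem 1.
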